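\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\pmo}{\{\pm1\}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\trace}{\mathit{Trace}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{A Card-Shuffling Proof of the Optimal Lower Bound\\ for Private One-Way Marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Steinke and Ullman on the sample complexity of $(\eps,\delta)$-differentially private one-way marginals. For $\eps\le O(1)$, $\alpha\le1/10$ and $\delta\le 1/n^{1+\Omega(1)}$, releasing the $d$ column means of a database $D\in\pmo^{n\times d}$ with average error $\alpha$ requires
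\[
n\ \ge\ \Omega\left(\frac{\min\{\sqrt{d\log(1/\delta)},\ d\}}{\eps\alpha}\right).
\]
Earlier proofs rest on the analysis of a fingerprinting code or on a fingerprinting lemma. We replace that step by a one-line linear identity. Each column of the hard database is read off from a shuffled deck of cards, and each row is compared with its conditional expectation given the other rows. The differences add up to an exact multiple of the vector of marginals. The only outside result used is Hoeffding's inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

Differential privacy \cite{DMNS06,DKMMN06} limits what a published statistic can reveal about any one record of a database. It has two parameters, $\eps$ and $\delta$, and lowering either one strengthens the guarantee. The price is measured by \emph{sample complexity}, the number of records needed before private answers can also be accurate.

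The basic test case is the family of \emph{one-way marginals}. Given $D\in\pmo^{n\times d}$ with rows $D_1,\dots,D_n$, the task is to estimate
\[
\overline D:=\frac1n\sum_{i=1}^n D_i\in[\pm1]^d .
\]
We call a mechanism $M:\pmo^{n\times d}\to[\pm1]^d$ \emph{$\alpha$-accurate} if $\E\|M(D)-\overline D\|_1\le\alpha d$ for every $D$. For $\eps\le O(1)$, adding independent Gaussian or Laplace noise to the marginals (see \cite{DR14}) is private and $\alpha$-accurate once $n$ reaches
\begin{equation}\label{eq:upper}
O\left(\frac{\min\{\sqrt{d\log(1/\delta)},\ d\}}{\eps\alpha}\right).
\end{equation}
Hardt and Talwar \cite{HT10} showed that this is optimal when $\delta=0$. Bun, Ullman, and Vadhan \cite{BUV14} showed that it is optimal up to logarithmic factors when $\delta$ is slightly below $1/n$. Steinke and Ullman \cite{SU15} then found the optimal dependence on $\delta$. We give a simpler proof of their theorem, in the following form.

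\begin{thm}[Main Theorem]\label{thm:intro}
Fix $\eps_0,\gamma>0$. There are $c>0$ and $n_0$ such that the following holds for all $n\ge n_0$, $d\ge1$, $0<\eps\le\eps_0$, $0\le\delta\le1/n^{1+\gamma}$ and $0<\alpha\le1/10$. If $M:\pmo^{n\times d}\to[\pm1]^d$ is $(\eps,\delta)$-differentially private and $\alpha$-accurate, then
\[
n\ \ge\ c\cdot\frac{\min\{\sqrt{d\log(1/\delta)},\ d\}}{\eps\alpha}.
\]
\end{thm}

This matches \eqref{eq:upper} throughout its range, including the pure case $\delta=0$.

\subsection{The Range of $\delta$}\label{sec:range}

Steinke and Ullman state their bound without the minimum, as
\begin{equation}\label{eq:SU}
n\ge\Omega\big(\sqrt{d\log(1/\delta)}/\eps\alpha\big),
\end{equation}
and assume in exchange that $\delta\ge2^{-\Omega(n)}$. They prove it for $\eps=1$, $\alpha=1/10$ and large $n$ \cite[Theorem 3.1]{SU15}. They pass to other $\eps$ and $\alpha$ by a reduction that replaces $n$ with $\Theta(\eps\alpha n)$, so what it delivers is \eqref{eq:SU} for $\log(1/\delta)\le O(\eps\alpha n)$.

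Theorem~\ref{thm:intro} implies \eqref{eq:SU} whenever
\[
\log(1/\delta)\le O(\max\{\eps\alpha n,\ d\}),
\]
and so contains their theorem. Indeed, if the minimum is attained by the first term, there is nothing to prove. Otherwise $\eps\alpha n\ge\Omega(d)$. The displayed condition then gives $\eps\alpha n\ge\Omega(\log(1/\delta))$, and multiplying these two inequalities gives \eqref{eq:SU}.

For nonconstant $\eps\alpha$, the condition $\delta\ge2^{-\Omega(n)}$ has to be read in this rescaled way. For example, with $d=1$, $\eps=1$ and $\delta=1/n^2$, the Laplace mechanism achieves $\alpha=2/n$, which violates \eqref{eq:SU}.

\subsection{Techniques}

\paragraph{Earlier Proofs:}
The proof in \cite{SU15} has two parts. The first is a reduction that repeats each row about $\log(1/\delta)/\eps$ times and applies group privacy. The second carries most of the difficulty. It shows that an accurate estimate of the marginals must correlate with some individual row. For this, \cite{SU15} quotes the existence of robust fingerprinting codes of optimal length \cite{BS98,Tar03,BUV14,SU14}.

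Later work replaced the codes by a \emph{fingerprinting lemma} \cite{DSSUV15,BSU17,SU17}. Together with the reduction, this gives the simplest earlier proof we know. One draws a hidden mean $p$, draws rows $X_1,\dots,X_m$ independently with mean $p$, and correlates the output with $X_i-p$. The lemma bounds the expected total correlation from below. It is proved by differentiating the expected output with respect to $p$ and then integrating by parts against the prior \cite[Appendix A]{BSU17}. See \cite{KU20} for an exposition that takes the lemma as given, and \cite{PTU24,LT24} for extensions. For Gaussian covariance estimation, Narayanan \cite{Nar23} avoids the differentiation by computing the posterior mean of the hidden parameter under a conjugate prior.

\paragraph{This Proof:}
We use no hidden parameter. To generate a column with $m$ entries, shuffle $m$ numbered cards together with a joker, and record which cards precede the joker. Counting the slots where card $i$ could lie shows that the conditional expectation of row $i$, given the others, is $\frac1{m+1}\sum_{\ell\ne i}X_\ell$. The fingerprinting lemma is then replaced by
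\[
\sum_{i=1}^m\Big(X_i-\frac1{m+1}\sum_{\ell\ne i}X_\ell\Big)=\frac{2m}{m+1}\,\overline X ,
\]
which holds for every matrix $X$. Each summand on the left is mean-zero noise to anyone who has not seen row $i$, so a private output has little correlation with it. An accurate output has large correlation with the right side. Comparing the two gives the lower bound.

Thus we never analyze how the output varies with a parameter, and we compute no integral against a prior and no posterior. We also handle $\eps$, $\alpha$ and $\delta$ in one reduction. To show that the identity does the work of the result quoted in \cite{SU15}, Appendix~\ref{app:code} derives that result from it in a few lines.

\paragraph{Borrowed Ideas:}
Repeating rows and applying group privacy is the idea of \cite{SU15}. Padding with fixed rows and the two-point argument at the end of our proof are standard. Bounding a correlation by comparing it with a run in which one row is replaced is the usual tracing argument \cite{BUV14,DSSUV15,SU17}. Our hard distribution is that of \cite{BSU17} with the uniform bias averaged out. Its conditional expectation is Laplace's rule of succession, and the card argument is a discrete form of Bayes's billiard table.

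The closest precedents for our way of using these ideas are the posterior-mean argument of \cite{Nar23} and the decoders of \v{S}kori\'c \cite{Sko14}, which score a user of a Tardos code using the symbol counts of the other users. Our contribution is to center each row at its leave-one-out prediction, so that the fingerprinting step becomes the identity above. We are not aware of an earlier proof that does this.

\section{Preliminaries}

Logarithms are natural, $\log(1/0)=\infty$, and $\one$ is the all-ones vector in $\mathbb{R}^d$. Two databases of the same size are \emph{adjacent} if they agree outside a single row. We write $X_{-i}$ for the database obtained from $X$ by overwriting row $i$ with $\one$.

\begin{definition}[Differential Privacy \cite{DMNS06,DKMMN06}]
A randomized mechanism $M$ is \emph{$(\eps,\delta)$-differentially private} if
\[
\Pr[M(D)\in S]\le e^\eps\,\Pr[M(D')\in S]+\delta
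\]
for all adjacent $D,D'$ and all measurable sets $S$.
\end{definition}

Applying a fixed function to the output preserves this property. Applying the definition $k$ times in succession gives the additive term $(1+e^\eps+\dots+e^{(k-1)\eps})\delta$, and hence the following.

\begin{fact}[Group Privacy]\label{fact:group}
If $M$ is $(\eps,\delta)$-differentially private and $D,D'$ differ in at most $k$ rows, then $\Pr[M(D)\in S]\le e^{k\eps}\,\Pr[M(D')\in S]+ke^{k\eps}\delta$ for all measurable $S$.
\end{fact}

\begin{fact}[Hoeffding's Inequality \cite{Hoe63}]\label{fact:hoeffding}
If $\xi_1,\dots,\xi_d$ are independent, have mean zero, and each lies in an interval of length at most $b$, then $\Pr[\sum_j\xi_j\ge s]\le e^{-2s^2/(b^2d)}$ for all $s\ge0$.
\end{fact}

\section{The Lower Bound}

We prove the main theorem with explicit constants, which we have not optimized.

\begin{thm}[Main Theorem]\label{thm:main}
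Let $\eps>0$, $\delta\ge0$ and $0<\alpha\le1/10$, and let $M:\pmo^{n\times d}\to[\pm1]^d$ be $(\eps,\delta)$-differentially private and $\alpha$-accurate. Put $L=\log\frac1{30n\delta}$. If $L\ge\max\{1,\eps\}$, then
\[
\eps\alpha n\ \ge\ \min\left\{\frac{\sqrt{dL}}{850},\ \frac{d}{18000\,e^{\eps}}\right\}.
\]
\end{thm}

Theorem~\ref{thm:intro} follows. If $\delta\le1/n^{1+\gamma}$, then $L\ge\frac{\gamma}{1+\gamma}\log(1/\delta)-\log30$. For large $n$ this is at least $\frac{\gamma}{2+2\gamma}\log(1/\delta)$ and at least $\max\{1,\eps_0\}$.

We begin with the hard distribution.

\begin{definition}[Shuffled Database]\label{def:shuffle}
The \emph{shuffled database} $X\in\pmo^{m\times d}$ has independent columns. For column $j$, put cards $1,\dots,m$ and one joker in uniformly random order. Set $X_{ij}=+1$ if card $i$ comes before the joker, and $X_{ij}=-1$ otherwise. The \emph{residual} of row $i$ is
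\[
Z_i:=X_i-\frac1{m+1}\sum_{\ell\ne i}X_\ell\ \in[-2,2]^d .
\]
\end{definition}

\begin{lem}\label{lem:cards}
The shuffled database has the following properties.
\begin{enumerate}
\item[(a)] $\sum_{i=1}^m Z_i=\frac{2m}{m+1}\overline X$.
\item[(b)] $\E[\overline X_j^{\,2}]\ge1/3$ for every column $j$.
\item[(c)] For every randomized $A:\pmo^{m\times d}\to[\pm1]^d$, every $i$, and every $s\ge0$,
\[
\Pr\big[\ip{A(X_{-i})}{Z_i}\ge s\big]\le e^{-s^2/2d}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Each row appears in the sum with total coefficient $1-\frac{m-1}{m+1}=\frac2{m+1}$.

(b) For $i\ne\ell$, we have $X_{ij}X_{\ell j}=-1$ exactly when the joker lies between cards $i$ and $\ell$, which has probability $1/3$. So $\E[X_{ij}X_{\ell j}]$ equals $1/3$ for $i\neq\ell$ and $1$ for $i=\ell$. Average over all pairs $(i,\ell)$.

(c) In the deck for column $j$, condition on the order of all cards other than card $i$. Say that $p$ numbered cards precede the joker and $q$ follow it. Card $i$ is equally likely to lie in any of $m+1$ slots, of which $p+1$ are before the joker and $q+1$ are after it. So the conditional mean of $X_{ij}$ is
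\[
\frac{p-q}{m+1}=\frac1{m+1}\sum_{\ell\ne i}X_{\ell j}.
\]
The decks are independent. Hence, given $X_{-i}$, the coordinates of $Z_i$ are independent, have mean zero, and each lies in an interval of length $2$. Conditioning also on the coins of $A$ fixes $A(X_{-i})\in[\pm1]^d$ without changing the law of $Z_i$. Now apply Fact~\ref{fact:hoeffding} with $b=2$.
\end{proof}

The lemma gives a lower bound for constant accuracy, valid however large the privacy loss is.

\begin{prop}\label{prop:core}
If $A:\pmo^{m\times d}\to[\pm1]^d$ is $\frac15$-accurate and $(\eta,\frac1{30m})$-differentially private, where $\eta\ge0$, then
\[
d\le900\,m^2(\eta+1).
\]
\end{prop}

\begin{proof}
Let $X$ be the shuffled database, and let $Y=A(X)$ and $W_i=\ip{Y}{Z_i}$.

Since $|\overline X_j|\le1$, we have $\ip{Y}{\overline X}\ge\|\overline X\|_2^2-\|Y-\overline X\|_1$. Parts (a) and (b) of Lemma~\ref{lem:cards}, together with accuracy, give
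\begin{equation}\label{eq:acc}
\sum_{i=1}^m\E[W_i]=\frac{2m}{m+1}\,\E\big[\ip{Y}{\overline X}\big]\ \ge\ \frac d3-\frac d5=\frac{2d}{15}.
\end{equation}

Let $t=\sqrt{2d\eta}$ and $u\ge0$. For each fixed value of $X$, apply privacy to the adjacent databases $X,X_{-i}$ and the set $\{y:\ip{y}{Z_i}\ge t+u\}$. Averaging over $X$ and using part (c),
\[
\Pr[W_i\ge t+u]\ \le\ e^{\eta}e^{-(t+u)^2/2d}+\frac1{30m}\ \le\ e^{-u^2/2d}+\frac1{30m}.
\]
Because $W_i\le2d$, it follows that
\begin{equation}\label{eq:priv}
\E[W_i]\ \le\ t+\int_0^{2d}\Pr[W_i\ge t+u]\,\mathrm{d}u\ \le\ \sqrt{2d\eta}+\sqrt{\pi d/2}+\frac{d}{15m}.
\end{equation}
By Cauchy--Schwarz, $\sqrt{2\eta}+\sqrt{\pi/2}\le2\sqrt{\eta+1}$. Summing \eqref{eq:priv} over $i$ and comparing with \eqref{eq:acc} gives $d/15\le2m\sqrt{d(\eta+1)}$, which is the claim.
\end{proof}

It remains to turn $M$ into a mechanism to which the proposition applies.

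\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
N=5\alpha n\le n/2,\qquad k=\min\{\lfloor L/\eps\rfloor,\lceil N\rceil\}\ge1,\qquad m=\lceil N/k\rceil .
\]
Then $N\le mk\le n$. For the second inequality, note that $mk<2N$ if $k<N$, and $mk=\lceil N\rceil$ otherwise.

Given $X\in\pmo^{m\times d}$, form $D\in\pmo^{n\times d}$ by writing each row of $X$ exactly $k$ times and appending $n-mk$ rows equal to $\one$. Thus $n\overline D=mk\,\overline X+(n-mk)\one$. Let $A(X)$ be the vector
\[
\frac{n\,M(D)-(n-mk)\one}{mk}
\]
with each coordinate clipped to $[\pm1]$. Clipping cannot increase the distance to $\overline X$, so $A$ is $a$-accurate for
\[
a:=\frac{\alpha n}{mk}\le\frac15 .
\]
Changing one row of $X$ changes at most $k$ rows of $D$. Put $\eta:=k\eps\le L$. Then $mke^{\eta}\delta\le ne^\eta\delta\le1/30$, so $A$ is $(\eta,\frac1{30m})$-differentially private by Fact~\ref{fact:group}. Proposition~\ref{prop:core} gives
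\begin{equation}\label{eq:master}
d\le900\,m^2(\eta+1).
\end{equation}

\emph{Case 1: $k<N$.} Here $k=\lfloor L/\eps\rfloor\ge L/(2\eps)$, so $m\le2N/k\le20\,\eps\alpha n/L$. Also $\eta+1\le2L$. Hence \eqref{eq:master} gives $dL\le720000\,(\eps\alpha n)^2$, and $\eps\alpha n\ge\sqrt{dL}/850$.

\emph{Case 2: $k\ge N$.} Here $k=\lceil N\rceil$ and $m=1$, and \eqref{eq:master} reads $d\le900(k\eps+1)$. To remove the $+1$ and the rounding, compare the adjacent one-row databases $\one$ and $-\one$. Let $S=\{y\in[\pm1]^d:\sum_jy_j\le0\}$. Points in $S$ have $L_1$ distance at least $d$ from $\one$, and points outside $S$ have $L_1$ distance at least $d$ from $-\one$. By Markov's inequality and privacy,
\[
\tfrac45\ \le\ \Pr[A(-\one)\in S]\ \le\ e^\eta\,\Pr[A(\one)\in S]+\tfrac1{30}\ \le\ e^\eta a+\tfrac1{30}.
\]
So $e^\eta a>3/4$, and since $a\le1/5$ we get $\eta>1$. We also get $a\ge e^{-\eps}/10$: if $k=1$ this holds because $\eta=\eps$, and if $k\ge2$ then $N>k/2$, so $a=N/(5k)>1/10$. Therefore
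\[
d\ \le\ 1800\,k\eps\ =\ 1800\,\eps\alpha n/a\ \le\ 18000\,e^\eps\cdot\eps\alpha n.\qedhere
\]
\end{proof}

\appendix

\section{Alternative Construction of $L_1$ Fingerprinting Codes}\label{app:code}

The result quoted without proof in \cite[Theorem 3.3]{SU15} is the existence of a robust $L_1$ fingerprinting code for $m$ users with length $O(m^2\log(1/\delta))$. Our main proof does not use it, but it too follows from Lemma~\ref{lem:cards}. As in \cite[Definition 3.2]{SU15}, accuracy is measured against the marginals of all $m$ rows. We make no claim about tracing arbitrary subsets of the users.

\begin{thm}
Let $0<\delta<1$ and $d\ge\max\{332,\ 128\,m^2\log(1/\delta)\}$. Let $X\in\pmo^{m\times d}$ be the shuffled database, and for $y\in[\pm1]^d$ let $\trace(y)=\{i:\ip{y}{Z_i}\ge d/(8m)\}$.
\begin{itemize}
\item \textbf{Completeness:} With probability at least $99/100$ over $X$, every $y\in[\pm1]^d$ with $\|y-\overline X\|_1\le d/8$ has $\trace(y)\ne\emptyset$.
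\item \textbf{Soundness:} For every $i$ and every $A:\pmo^{m\times d}\to[\pm1]^d$, we have $\Pr[i\in\trace(A(X_{-i}))]\le\delta$.
\end{itemize}
\end{thm}

\begin{proof}
Soundness is Lemma~\ref{lem:cards}(c) with $s=d/(8m)$. For completeness, the variables $\overline X_j^{\,2}\in[0,1]$ are independent with mean at least $1/3$. By Fact~\ref{fact:hoeffding}, $\|\overline X\|_2^2\ge d/4$ except with probability $e^{-d/72}\le1/100$. On this event, every $y$ with $\|y-\overline X\|_1\le d/8$ satisfies
\[
\sum_{i=1}^m\ip{y}{Z_i}=\frac{2m}{m+1}\ip{y}{\overline X}\ \ge\ \frac d4-\frac d8=\frac d8 ,
\]
so some term of the sum is at least $d/(8m)$.
\end{proof}

\end{document}
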